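\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal transport between smooth densities can reach the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lorentzian optimal transport between compact Cauchy hypersurfaces can reach the light cone even though the metric is smooth, the densities are smooth and strictly positive, and all of the mass could be moved uniformly slower than light. Our spacetime is four-dimensional and works for the cost $-\ell^q$ with every $0<q\le 1$. All Kantorovich potentials are discontinuous, and this persists under small perturbations of the densities. The range of $q$ is sharp.
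\end{abstract}
\maketitle

\section{Introduction}

In Lorentzian optimal transport, mass is moved along causal curves so as to maximize the average of a power $\ell^q$ of the elapsed proper time. The problem was proposed by Brenier \cite{Br03} for measures on two parallel hyperplanes in Minkowski space, and was extended to curved spacetimes in \cite{EM17,Su18}. It underlies the transport formulations of the strong energy condition and of the Einstein equations \cite{Mc20,MS23}, and the synthetic theory of timelike Ricci curvature \cite{CM24}.

On a compact Riemannian manifold, Kantorovich potentials for the squared distance are automatically Lipschitz and semiconcave. This is where the regularity theory starts, see e.g.\ \cite{DF15}. The Lorentzian cost gives no such bounds, because its slope is infinite on the light cone. For instance, in two-dimensional Minkowski space the only causal way to move the uniform density on $\{0\}\times[0,1]$ to the one on $\{1\}\times[1,2]$ is the lightlike translation
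\[
T(0,x)=(1,x+1),
\]
and no potential exists at all \cite{KS20}. Such examples are excluded by assuming that the marginals are \emph{strictly timelike}, meaning that some coupling moves all mass uniformly slower than light. Under natural further hypotheses, potentials then exist and the optimal coupling gives zero mass to the light cone \cite{BP13,BPP18,LPZ16,KS20}. To obtain Lipschitz potentials, however, one needs its support to \emph{miss} the light cone. McCann \cite{Mc20} builds this into his hypothesis of $q$-separation.

Kell and Suhr \cite[Section 3.2]{KS20} showed that strict timelikeness alone does not keep the optimal coupling away from the light cone. In their example the singularity is put in by hand: the target measure is defined through a prescribed potential which is only $\frac12$-H\"older continuous, and no regularity is asserted for this measure. This leaves open whether the light cone is avoided when the data are smooth.

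In this paper we prove that it is not. In every spacetime dimension $\ge4$ there are strictly timelike, smooth, positive densities on compact Cauchy hypersurfaces for which the support of every optimal coupling contains a lightlike pair. The potentials in our example are not even continuous. The singularity is produced by gravitational lensing: two points $x_0$ and $y_0$ are joined by six light rays, three of which are strongly redshifted and three strongly blueshifted.

The construction has to overcome two obstacles. First, since we prescribe the densities and not the potentials, the optimal coupling is not known explicitly. We get around this by a volume comparison. The causal past of a small box near $y_0$ is covered by the pasts of two points slightly further from $y_0$, up to a set too small to supply the box with mass (Lemma~\ref{lem:shadow}). As a result, large values of the potential propagate towards $y_0$. Second, to reach the light cone, the same must happen at $x_0$. The redshifted rays give the volume comparison at $y_0$ and the blueshifted rays give it at $x_0$, and we have to make sure that neither family spoils the effect of the other.

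\section{Main result}

Let $(\MM,g)$ be a smooth globally hyperbolic spacetime of signature $(-,+,\dots,+)$. We write $x\le y$ and $x\ll y$ for the causal and the chronological relation, and $\ell(x,y)$ for the time separation of a pair $x\le y$. For $q\le1$ the cost is $c(x,y)=+\infty$ if $x\not\le y$, and otherwise
\[
c(x,y)=\begin{cases}-\ell(x,y)^q&\text{if }0<q\le1,\\ -\log\ell(x,y)&\text{if }q=0,\\ \ell(x,y)^q&\text{if }q<0.\end{cases}
\]
Given probability measures $\mu,\nu$ on compact, connected, smooth spacelike Cauchy hypersurfaces $\Sigma_0,\Sigma_1$, we study the problem
\begin{equation}\label{eq:ot}
\text{minimize}\quad\int_{\Sigma_0\times\Sigma_1}c\,\dd\gamma\quad\text{among all couplings $\gamma$ of $\mu$ and $\nu$.}
\end{equation}
A coupling is \emph{uniformly timelike} if $x\ll y$ for all $(x,y)$ in its support; by compactness, $\ell$ is then bounded away from zero there. The pair $(\mu,\nu)$ is \emph{strictly timelike} if it has a uniformly timelike coupling. A \emph{dual solution} is a pair of Borel functions $\varphi:\Sigma_0\to\RR$, $\psi:\Sigma_1\to\RR$ such that
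\begin{equation}\label{eq:dual}
\varphi(x)+\psi(y)\le c(x,y)\quad\text{for all }(x,y),
\end{equation}
with equality $\gamma$-a.e.\ for every optimal coupling $\gamma$. Pairs at which equality holds are called \emph{contact pairs}.

The following existence statement is a bounded version of \cite[Theorem 2.8]{KS20} for our setting.

\begin{proposition}\label{prop:bounded}
Let $q\le1$, and let $(\mu,\nu)$ be strictly timelike with $\supp\mu=\Sigma_0$ and $\supp\nu=\Sigma_1$. Then \eqref{eq:ot} has a minimizer and a bounded dual solution. If $q\le0$, every optimal coupling is uniformly timelike.
\end{proposition}

For $q>0$, boundedness cannot be improved to continuity, however regular the data are.

\begin{theorem}\label{thm:main}
There are a smooth globally hyperbolic spacetime $\MM\cong\RR\times S^2\times S^1$, compact spacelike Cauchy hypersurfaces $\Sigma_0,\Sigma_1$, and points $x_0\in\Sigma_0$, $y_0\in\Sigma_1$ with $x_0\le y_0$ and $\ell(x_0,y_0)=0$, such that the following holds. For every $q\in(0,1]$ there exist smooth, strictly positive probability densities $\rho_0$ on $\Sigma_0$ and $\rho_1$ on $\Sigma_1$ for which $\mu=\rho_0\vol$ and $\nu=\rho_1\vol$ satisfy:
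\begin{enumerate}[label=(\roman*)]
\item $(\mu,\nu)$ is strictly timelike;
\item $(x_0,y_0)$ belongs to the support of every optimal coupling;
\item for every dual solution $(\varphi,\psi)$, the essential oscillation of $\varphi$ on each neighborhood of $x_0$, and of $\psi$ on each neighborhood of $y_0$, is at least $\frac15$.
\end{enumerate}
The same is true for all continuous probability densities that are sufficiently close to $\rho_0,\rho_1$ in the uniform norm.
\end{theorem}

\begin{corollary}\label{cor:dim}
In every spacetime dimension $\ge4$ and for every $q\in(0,1]$, there are strictly timelike, smooth, positive densities on compact Cauchy hypersurfaces which have no uniformly timelike optimal coupling and no continuous dual solution.
\end{corollary}

\begin{remark}
By (ii), the marginals are not $q$-separated in the sense of \cite{Mc20}. By the last assertion of the theorem, the densities may be taken real analytic. The metric can be chosen as close as we like, in the uniform norm, to the static product metric on $\RR\times S^2\times S^1$. By Proposition~\ref{prop:bounded}, the range $q>0$ is sharp.
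\end{remark}

We do not know whether such an example exists in spacetime dimension three. Also, as in \cite{Br03,BP13,BPP18}, our marginals live on hypersurfaces; we make no claim about marginals that are absolutely continuous with respect to the spacetime volume.

Let us mention two related lines of work. Metsch \cite{Me24,Me25} proves semiconvexity of weak Lorentzian potentials on an open set of full measure, and shows that the Riemannian semiconvexity theorem does not carry over in general. Wu \cite{Wu26} constructs singular local solutions with smooth data for Brenier's cost in flat space. These are of class $C^{1,\alpha}$, so the corresponding transport stays away from the light cone.

Throughout we use the following standard facts on globally hyperbolic spacetimes \cite{BEE96}. The relation $\le$ is closed, $\ll$ is open, and $\max\{\ell,0\}$ (extended by zero to unrelated pairs) is continuous. Distinct causally related points are joined by a maximizing geodesic, which we parametrize affinely on $[0,1]$. If the endpoints range over a compact set of such pairs, these geodesics form a compact family in $C^1$.

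\section{Lipschitz modification of the cost and bounded potentials}

We prove Proposition~\ref{prop:bounded} by replacing $c$ with smaller Lipschitz costs and bounding their potentials uniformly. The chaining argument is a quantitative relative of those in \cite{BPP18,KS20}.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $\gamma_0$ be a uniformly timelike coupling, and let $d$ denote the Riemannian distance on $\Sigma_0$ and on $\Sigma_1$. The cost is lower semicontinuous, and there are $s,C_0>0$ such that $c\ge-C_0$ everywhere and
\begin{equation}\label{eq:near}
c(x',y')\le C_0\quad\text{if }(x,y)\in\supp\gamma_0,\ d(x,x')\le2s,\ d(y,y')\le2s .
\end{equation}
In particular \eqref{eq:ot} has a minimizer, of finite cost.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \textit{The modified costs.} The functions
\[
c_k(x,y)=\min_{x',y'}\big(c(x',y')+k\,d(x,x')+k\,d(y,y')\big)
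\]
are Lipschitz, are bounded below by $-C_0$, and increase to $c$. Their optimal values therefore lie in $[-C_0,C_0]$ and converge to that of $c$. By Kantorovich duality \cite[Theorem 5.10]{Vi09}, there are continuous functions $\varphi_k,\psi_k$, each the $c_k$-transform of the other, for which $\int\varphi_k\,\dd\mu+\int\psi_k\,\dd\nu$ is the optimal value for $c_k$. We normalize them by $\int\varphi_k\,\dd\mu=0$.

\item \textit{Uniform bounds.} Let $M_t(x)$ be the maximum of $\varphi_k$ on $\overline B_t(x)$. By \eqref{eq:near}, $M_{2s}(x)+\psi_k(y)\le C_0$ on $\supp\gamma_0$. Integration against $\gamma_0$ gives
\[
\int(M_{2s}-\varphi_k)\,\dd\mu\le2C_0 .
\]
If $d(p,p')\le s/2$, then on $B_{s/2}(p)$ we have $M_{2s}\ge M_s(p)$ and $\varphi_k\le M_s(p')$. Hence
\[
M_s(p)-M_s(p')\le 2C_0\big/\inf_{x}\mu(B_{s/2}(x)),
\]
and the infimum is positive because $\mu$ has full support. Chaining along geodesics, we find $\max\varphi_k\le M_{2s}(x)+C$ for every $x$, with $C$ independent of $k$. Integrating in $x$ gives $\max\varphi_k\le C+2C_0$. In the same way $\psi_k$ is uniformly bounded above. Lower bounds follow, since the two functions are $c_k$-transforms of each other and $c_k\ge-C_0$.

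\item \textit{Passage to the limit.} By Mazur's lemma, there are convex combinations $(\tilde\varphi_k,\tilde\psi_k)$ of the pairs $(\varphi_j,\psi_j)$, $j\ge k$, which converge almost everywhere. The bounded functions $\varphi=\liminf\tilde\varphi_k$ and $\psi=\liminf\tilde\psi_k$ satisfy \eqref{eq:dual}, and $\int\varphi\,\dd\mu+\int\psi\,\dd\nu$ equals the optimal value for $c$. So they form a dual solution. In particular, $c$ is essentially bounded with respect to every optimal coupling. For $q\le0$ this bounds $\ell$ away from zero on its support. \qedhere
\end{enumerate}
\end{proof}

\section{The spacetime and its causal structure}\label{sec:spacetime}

Let $\theta\in[0,\pi]$ and $\lambda$ be colatitude and longitude on the unit sphere. Fix a smooth function $\chi\ge0$ with $\int\chi=1$, supported in $|\tau-\frac\pi2|\le\frac1{10}$ and symmetric about $\frac\pi2$. Let $K>0$ be a large absolute constant, to be chosen in Section~\ref{sec:shadow}, and put $\Omega=e^K$. On $\NN=\RR\times S^2$ consider the metric
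\begin{equation}\label{eq:metric}
\bar g=-N^2\dd\tau^2+g_{S^2},\qquad
\log N=\chi(\tau)\,\zeta(v)\,\big(Kv\cos3\lambda-\kappa\sin^23\lambda\big),\qquad v=\theta-\tau .
\end{equation}
Here $\zeta$ is an even cutoff function with values in $[0,1]$, equal to $1$ near $0$ and supported in $[-\kappa,\kappa]$. We take $\kappa\in(0,\frac1{10}]$ so small that $|\log N|\le\frac1{10}$. Note that $N=1$ near the poles, so $\bar g$ is smooth, and that $N\to1$ uniformly as $\kappa\to0$. The spacetime is
\[
\MM=\NN\times(\RR/20\ZZ),\qquad g=\bar g+\dd z^2 .
\]
Both $\NN$ and $\MM$ are globally hyperbolic, with Cauchy time function $\tau$. We mark projections to $\NN$ by a bar, and denote the time separation of $\NN$ by $\bar\ell$. Since $g$ is a product, two points $x=(\bar x,z)$ and $y=(\bar y,w)$ satisfy $x\le y$ if and only if $\bar x\le\bar y$ and $d(z,w)\le\bar\ell(\bar x,\bar y)$. In this case
\begin{equation}\label{eq:product}
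\ell(x,y)^2=\bar\ell(\bar x,\bar y)^2-d(z,w)^2 .
\end{equation}

Set $\eps=\frac1{100}$. Choose a smooth function $b:\RR/20\ZZ\to[0,2]$ with $|b'|\le3$ and $b(z)=z^2$ for $|z|\le1$, and let
\[
\Sigma_0=\{\tau=\eps b(z)\},\qquad\Sigma_1=\{\tau=\pi-\eps b(z)\}.
\]
These are compact spacelike Cauchy hypersurfaces. Let $x_0\in\Sigma_0$ be the point with $\theta=0$, $z=0$, and $y_0\in\Sigma_1$ the point with $\theta=\pi$, $z=0$. The involution
\[
\iota(\tau,\theta,\lambda,z)=(\pi-\tau,\pi-\theta,\tfrac\pi3-\lambda,z)
\]
is a time-reversing isometry. It exchanges $\Sigma_0$ with $\Sigma_1$ and $x_0$ with $y_0$.

Near the north and the south pole we use the normal coordinates
\[
\xi=\theta\,(\cos\lambda,\sin\lambda),\qquad\eta=(\pi-\theta)(\cos\lambda,\sin\lambda),
\]
and we put $u_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$ for $j=0,\dots,5$.

\begin{lemma}[Light rays from $\bar x_0$ to $\bar y_0$]\label{lem:rays}\leavevmode
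\begin{enumerate}[label=(\roman*)]
\item The only causal curves from $\bar x_0$ to $\bar y_0$ are the six null geodesics $\sigma_j=\{\theta=\tau,\ \lambda=j\pi/3\}$. In particular $\bar\ell(\bar x_0,\bar y_0)=0$.
\item In the affine parametrization on $[0,1]$, we have $\dot\sigma_j(0)=\omega_j(1,u_j)$ and $\dot\sigma_j(1)=\omega_j'(1,-u_j)$, where for some $a\in[1,\pi]$
\[
(\omega_j,\omega_j')=\begin{cases}(a\Omega,a)&\text{if $j$ is even,}\\(a,a\Omega)&\text{if $j$ is odd.}\end{cases}
\]
\item Every point $\bar x\ne\bar x_0$ of the slice $\{\tau=0\}$ satisfies $\bar x\ll\bar y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Parametrize a causal curve from $\bar x_0$ to $\bar y_0$ by $\tau$. Then $\dd\theta/\dd\tau\le N$, so \eqref{eq:metric} gives
\[
\frac{\dd v}{\dd\tau}\le N-1\le C|v|,\qquad v(0)=v(\pi)=0 .
\]
Gronwall's lemma gives $v\le0$ when applied forward in time, and $v\ge0$ when applied backward. Thus $\theta=\tau$. Since $N\le1$ on $\{v=0\}$, causality forces $\lambda$ to be constant and $N=1$ along the curve, that is, $\sin3\lambda=0$. The six resulting curves are null and maximizing, hence geodesics.

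(ii) Let $\omega=\dot\tau=\dot\theta$ along $\sigma_j$. The $\theta$-component of the geodesic equation is $\dot\omega=-N\partial_\theta N\,\omega^2$, which reads
\[
\frac{\dd\omega}{\dd\tau}=-(-1)^jK\chi(\tau)\,\omega .
\]
For even $j$, therefore, $\omega$ decreases from $a\Omega$ to some value $a$, which it keeps for $\tau\ge\frac\pi2+\frac1{10}$. The normalization $\int_0^\pi\dd\tau/\omega=1$ gives $\frac\pi2-\frac1{10}\le a\le\pi$. The odd rays are the images of the even ones under $\iota$.

(iii) If $\theta(\bar x)>\kappa$, travel south at unit speed. Then $v>\kappa$, so $N=1$ along the way, and we reach the south pole before time $\pi$. If $0<\theta(\bar x)\le\kappa$, choose $j$ such that the longitude of $\bar x$ is within $\frac\pi6$ of $\frac{j\pi}3$. By the spherical law of cosines, the position of $\bar x$ has distance less than $1$ from the point $(\theta,\lambda)=(1,\frac{j\pi}3)$. Since $N=1$ for $\tau\le1$, the point $\bar x$ is in the chronological past of a point of $\sigma_j$, and hence of $\bar y_0$.
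\end{proof}

From now on we write $x=(\xi,z)$ for points of $\Sigma_0$ near $x_0$, and $y=(\eta,w)$ for points of $\Sigma_1$ near $y_0$. Define
\[
\Phi_j(x,y)=2\omega_j\,(u_j\cdot\xi-\eps z^2)+2\omega_j'\,(u_j\cdot\eta-\eps w^2),\qquad
\delta=|\xi|+|\eta|+z^2+w^2 .
\]

\begin{lemma}[The causal relation near $(x_0,y_0)$]\label{lem:causal}
As $\delta\to0$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $x\not\le y$, then $\max_j\Phi_j(x,y)\le(z-w)^2+O(\delta^2)$.
\item If $x\le y$, then $\max_j\Phi_j(x,y)\ge(z-w)^2-o(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bar x=\exp_{\bar x_0}P$ and $\bar y=\exp_{\bar y_0}Q$ with $P=(\eps z^2,\xi)$ and $Q=(-\eps w^2,\eta)$. By Lemma~\ref{lem:rays}(ii),
\[
\Phi_j(x,y)=2\bar g(\dot\sigma_j(0),P)-2\bar g(\dot\sigma_j(1),Q).
\]
We use the first variation estimate of Lemma~\ref{lem:variation} in the appendix.

(i) If $\Phi_j-C\delta^2>(z-w)^2$ for some $j$, then Lemma~\ref{lem:variation}, applied to $\sigma_j$, gives $\bar x\ll\bar y$ and $\bar\ell(\bar x,\bar y)^2>(z-w)^2$. Hence $x\le y$.

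(ii) Let $\sigma$ be a maximizing geodesic from $\bar x$ to $\bar y$. By compactness and Lemma~\ref{lem:rays}(i), it is $o(1)$-close in $C^1$ to some $\sigma_j$. Apply Lemma~\ref{lem:variation} to $\sigma$, moving its endpoints back to $\bar x_0$ and $\bar y_0$. In our coordinates the displacements are $-P$ and $-Q$. Since $\bar x_0\not\ll\bar y_0$, we obtain
\[
\bar\ell(\bar x,\bar y)^2-\Phi_j(x,y)-o(\delta)\le0 .
\]
Finally, $(z-w)^2\le\bar\ell(\bar x,\bar y)^2$ by \eqref{eq:product}.
\end{proof}

\section{Proof of the main result}

Fix $q\in(0,1]$. The proof has two parts.
\begin{enumerate}[label=\arabic*.]
\item Suppose that $\psi$ is large at two points on either side of $y_0$, at distance of order $r$. We show that it is almost as large at two such points at distance of order $r/4$. The losses are summable over the scales. By time reversal, the same holds for $\varphi$ near $x_0$.
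\item We choose the marginals so that both $\varphi$ and $\psi$ are large at an initial scale $r_0$. This is achieved by adding smooth bumps to a constant background density.
\end{enumerate}
Together these steps show that $\varphi(x)+\psi(y)\ge\frac15$ for some pairs arbitrarily close to $(x_0,y_0)$, whereas $\varphi(x)+\psi(y)\le0$ whenever $x\le y$.

\subsection{Notation}
For small $r>0$ define the boxes
\[
Y_\pm(r)=\{y:\ r\le\pm w\le2r,\ |\eta|\le\tfrac12\eps r^2\},\qquad Y(r)=\{y:\ |w|\le2r,\ |\eta|\le r^2\},
\]
and
\[
X_\pm(r)=\iota Y_\pm(r)=\{x:\ r\le\pm z\le2r,\ |\xi|\le\tfrac12\eps r^2\}.
\]
For all $j$ we have
\begin{equation}\label{eq:box}
-\tfrac92\eps r^2\le u_j\cdot\eta-\eps w^2\le-\tfrac12\eps r^2\quad\text{on }Y_\pm(r),
\end{equation}
and the same bounds hold for $u_j\cdot\xi-\eps z^2$ on $X_\pm(r)$. So Lemma~\ref{lem:causal}(ii) shows that, for small $r$,
\begin{equation}\label{eq:unrelated}
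x\not\le y\quad\text{for all }x\in X_+(r)\cup X_-(r),\ y\in Y_+(r)\cup Y_-(r).
\end{equation}
Next, put
\[
m(\xi)=\max_{j\text{ even}}u_j\cdot\xi,\qquad A(x)=m(\xi)-\eps z^2 .
\]
The sublevel sets of $m$ are equilateral triangles, and $\frac12|\xi|\le m(\xi)\le|\xi|$. Thus $\{A\le0\}$ is a double cusp with tip $x_0$. We will need the thin shell
\[
S(r)=\{x:\ |z|\le18r,\ |A(x)|\le200r^2/\Omega\}
\]
around its boundary.

\subsection{Covering the past of a box}\label{sec:shadow}
For an arbitrary point $x\in\Sigma_0$ we represent its circle coordinate by $z\in(-10,10]$.

\begin{lemma}\label{lem:shadow}
Let $\Omega\ge1000$. There is $L<\infty$ such that the following holds for all sufficiently small $r$. Let $y\in Y(r)$ and $x\in\Sigma_0$ with $x\le y$. Let $y^*\in Y_+(4r)$ if $z\ge0$, and $y^*\in Y_-(4r)$ if $z<0$.
\begin{enumerate}[label=(\alph*)]
\item If $x\le y^*$, then $\ell(x,y)^2\le\ell(x,y^*)^2+Lr^2$.
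\item If $x\not\le y^*$, then $|z|\le Lr$ and $|\xi|\le Lr^2$.
\item If $x\not\le y^*$ and $y\in Y_+(r)\cup Y_-(r)$, then $x\in S(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y^*=(\eta^*,w^*)$. Since $\bar\ell(\bar x,\bar y)\le\pi\max N<4$, we have $|z|\le5$, so the distances on the circle are $|z-w|$ and $|z-w^*|$. As $|w|\le2r$, $4r\le|w^*|\le8r$ and $zw^*\ge0$,
\begin{equation}\label{eq:zgain}
(z-w^*)^2\le(z-w)^2+64r^2-4r|z| .
\end{equation}

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \textit{Proof of (a).} The points $\bar y$ and $\bar y^*$ are at distance $O(r^2)$. By Lemma~\ref{lem:variation} there is a constant $L_1$ such that $\bar x\ll\bar y^*$ and
\[
\bar\ell(\bar x,\bar y^*)^2\ge\bar\ell(\bar x,\bar y)^2-L_1r^2,
\]
provided the right-hand side is positive. Set
\[
D=\ell(x,y)^2+4r|z|-(L_1+64)r^2 .
\]
By \eqref{eq:product} and \eqref{eq:zgain}, $\bar\ell(\bar x,\bar y)^2-L_1r^2\ge D+(z-w^*)^2$. Therefore
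\begin{equation}\label{eq:D}
D>0\quad\Longrightarrow\quad x\ll y^*\ \text{ and }\ \ell(x,y^*)^2\ge D .
\end{equation}
If $x\le y^*$, we thus have $\ell(x,y^*)^2\ge D$ whatever the sign of $D$. This proves (a).

\item \textit{Proof of (b).} Now let $x\not\le y^*$. Then $D\le0$ by \eqref{eq:D}, so $|z|$ and $\ell(x,y)$ are $O(r)$, and hence so is $\bar\ell(\bar x,\bar y)$. As $r\to0$, every accumulation point of such points $\bar x$ lies in $\{\tau=0\}$ and is not in the chronological past of $\bar y_0$. By Lemma~\ref{lem:rays}(iii) it equals $\bar x_0$. So $|\xi|\to0$ uniformly as $r\to0$, and we may apply Lemma~\ref{lem:causal}(i) to $(x,y^*)$.

We use only the even $j$. By \eqref{eq:box} at scale $4r$ and $a\le\pi$, the second term of $\Phi_j(x,y^*)$ is at least $-5r^2$. Hence
\[
2a\Omega A(x)\le(z-w^*)^2+5r^2+O(|\xi|^2+r^4).
\]
Since $A(x)\ge\frac12|\xi|-\eps z^2$ and $|z|=O(r)$, this gives $|\xi|=O(r^2)$, which proves (b). For small $r$ it follows that
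\begin{equation}\label{eq:upper}
2a\Omega A(x)\le(z-w^*)^2+6r^2 .
\end{equation}

\item \textit{The odd rays do not connect $x$ to $y$.} Assume in addition that $y\in Y_\pm(r)$. By (b) and Lemma~\ref{lem:causal}(ii), for small $r$ there is an index $j$ with
\begin{equation}\label{eq:lower}
\Phi_j(x,y)\ge(z-w)^2-r^2\ge\tfrac12z^2-5r^2 .
\end{equation}
Suppose that $j$ is odd. We have
\[
u_j\cdot\xi-\eps z^2\le2A(x)+\eps z^2,\qquad(z-w^*)^2\le z^2+64r^2 .
\]
Together with \eqref{eq:box} and \eqref{eq:upper}, this yields
\[
\Phi_j(x,y)\le4aA(x)+2a\eps z^2-a\Omega\eps r^2
\le\tfrac2\Omega(z^2+70r^2)+2\pi\eps z^2-10r^2\le\tfrac1{10}z^2-9r^2,
\]
which contradicts \eqref{eq:lower}.

\item \textit{Proof of (c).} So $j$ is even, and $\Phi_j(x,y)\le2a\Omega A(x)$ by \eqref{eq:box}. Combining \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:zgain}, we obtain
\[
(z-w)^2-r^2\le2a\Omega A(x)\le(z-w^*)^2+6r^2\le(z-w)^2+70r^2-4r|z| .
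\]
Comparing the two ends gives $|z|\le18r$. Then $|z-w^*|\le18r$, so $-r^2\le2a\Omega A(x)\le330r^2$. Hence $x\in S(r)$. \qedhere
\end{enumerate}
\end{proof}

We can now choose $K$. The triangle $\{m\le t\}$ has area $3\sqrt3\,t^2$. With $s=200r^2/\Omega$, each slice $\{z=\text{const}\}$ of $S(r)$ therefore has area at most $12\sqrt3\,s(\eps z^2+s)$. So the coordinate volume of $S(r)$ is at most $C_1r^5/\Omega$ with an absolute constant $C_1$. The coordinate volume of $Y_\pm(r)$ is $\frac\pi4\eps^2r^5$. We fix $K$ so large that $\Omega\ge10^5$ and $C_1/\Omega\le\frac\pi{32}\eps^2$. Then, for small $r$,
\begin{equation}\label{eq:volume}
\vol S(r)\le\tfrac14\vol Y_\pm(r).
\end{equation}
Since $A\le-\frac12\eps r_0^2$ on $X_\pm(r_0)$ and $200/\Omega<\frac12\eps$, we also have
\begin{equation}\label{eq:disjoint}
S(r)\cap X_\pm(r_0)=\emptyset\quad\text{for }r\le r_0 .
\end{equation}
The spacetime is now fixed, and it does not depend on $q$.

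\subsection{Propagation of large values of the potentials}

\begin{lemma}\label{lem:propagation}
Let $(\varphi,\psi)$ be a dual solution for some marginals $\mu,\nu$ of finite optimal cost, and let $r$ be as in Lemma~\ref{lem:shadow}. Suppose that $\psi\ge h$ at some point of $Y_+(4r)$ and at some point of $Y_-(4r)$. Put $h'=h-(Lr^2)^{q/2}$.
\begin{enumerate}[label=(\roman*)]
\item If $(x,y)$ is a contact pair with $y\in Y(r)$ and $\psi(y)<h'$, then $|z|\le Lr$ and $|\xi|\le Lr^2$.
\item If $\mu(S(r))<\nu(Y_\pm(r))$ for both signs, then $\psi\ge h'$ on a subset of positive $\nu$-measure of each of $Y_+(r)$ and $Y_-(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,y)$ be as in (i), so that in particular $x\le y$. Of the two given points, let $y^*$ be the one selected by the sign of $z$. Suppose that $x\le y^*$. By \eqref{eq:dual}, Lemma~\ref{lem:shadow}(a) and the subadditivity of $t\mapsto t^{q/2}$,
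\[
\psi(y)=-\ell(x,y)^q-\varphi(x)\ge\psi(y^*)+\ell(x,y^*)^q-\ell(x,y)^q\ge h',
\]
contrary to our assumption. Hence $x\not\le y^*$, and (i) follows from Lemma~\ref{lem:shadow}(b).

If moreover $y\in Y_+(r)$, then $x\in S(r)$ by Lemma~\ref{lem:shadow}(c). So for an optimal coupling $\gamma$,
\[
\nu\big(Y_+(r)\cap\{\psi<h'\}\big)\le\gamma(S(r)\times\Sigma_1)=\mu(S(r))<\nu(Y_+(r)).
\]
The same argument applies to $Y_-(r)$, which proves (ii).
\end{proof}

Applying $\iota$, we obtain the corresponding statement for $\varphi$, with $X_\pm(r)$ and $\iota S(r)$ in place of $Y_\pm(r)$ and $S(r)$.

\subsection{Choice of the marginals}
For $z_1\in[0,5]$, let $x_1\in\Sigma_0$ be the point with $(\theta,\lambda,z)=(\frac\pi2,\frac\pi6,z_1)$, and let $y_1=\iota x_1$. These two points have the same spatial position, and $N\ge\frac9{10}$. Hence $x_1\ll y_1$ and
\[
H:=\ell(x_1,y_1)^q\ge1 .
\]
For $z_1=0$, moving along a meridian at speed $\frac12$ shows that $\ell(x_0,y_1)>2$. For $z_1=5$ we have $x_0\not\le y_1$. By continuity and the symmetry $\iota$, we can fix $z_1$ such that
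\[
\ell(x_0,y_1)^q=\ell(x_1,y_0)^q=\tfrac14 .
\]

Let $U\subset\Sigma_0$ be a small closed ball around $x_1$, and let $V=\iota U$. Let $r_0$ be small, and write
\[
r_k=4^{-k}r_0,\qquad X_\pm=X_\pm(r_0),\qquad Y_\pm=Y_\pm(r_0).
\]
We choose $U$ and $r_0$ so small that Lemma~\ref{lem:shadow}, \eqref{eq:unrelated} and \eqref{eq:volume} hold for all $r\le r_0$, that $U$ is disjoint from $X_\pm$ and from the shells $S(r)$ with $r\le r_0$, and that
\begin{gather}
0<\ell^q\le\tfrac14+\tfrac1{100}\ \text{ on }X_\pm\times V\text{ and }U\times Y_\pm,\qquad
|\ell^q-H|\le\tfrac1{100}\ \text{ on }U\times V,\label{eq:costs}\\
\sum_{k\ge1}(Lr_k^2)^{q/2}\le\tfrac1{10}.\label{eq:sum}
\end{gather}
Let $p_+,p_-,p$ be smooth probability densities supported in $X_+,X_-,U$, respectively. Define
\begin{equation}\label{eq:densities}
\rho_0=\tfrac15p_++\tfrac15p_-+\tfrac{11}{20}p+f_0,\qquad
\rho_1=\big(\tfrac15p_++\tfrac15p_-+\tfrac{11}{20}p\big)\circ\iota+f_1 .
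\end{equation}
The background densities $f_0,f_1$ may be any continuous functions of integral $\frac1{20}$ which are uniformly close enough to the constant $1/(20\vol\Sigma_0)$; in particular, we require that all of their values be positive and differ by a factor of at most $2$. Constant backgrounds give the smooth densities of Theorem~\ref{thm:main}. The general choice covers a uniform neighborhood of them.

By \eqref{eq:disjoint}, $\rho_0=f_0$ on the shells. So \eqref{eq:volume} and its image under $\iota$ give
\begin{equation}\label{eq:mass}
\mu(S(r))<\nu(Y_\pm(r)),\qquad\nu(\iota S(r))<\mu(X_\pm(r))\qquad\text{for all }r\le r_0 .
\end{equation}

\begin{lemma}\label{lem:timelike}
The pair $(\mu,\nu)$ is strictly timelike.
\end{lemma}

\begin{proof}
Couple the bumps by product measures, sending mass $\frac15$ from each of $X_\pm$ to $V$, mass $\frac15$ from $U$ to each of $Y_\pm$, and mass $\frac3{20}$ from $U$ to $V$. By \eqref{eq:costs}, all of these pairs are timelike.

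It remains to couple the backgrounds. The spatial coordinates identify $\Sigma_0$ isometrically with $\Sigma_1$. Points at distance at most $1$ under this identification are timelike related, because their time difference exceeds $3$ and $N\ge\frac9{10}$. By Strassen's theorem \cite{St65}, a coupling supported on such pairs exists provided that
\[
\int_Ef_0\,\dd\vol\le\int_{E^1}f_1\,\dd\vol
\]
for every nonempty closed set $E$, where $E^1$ is its closed $1$-neighborhood. This is clear if $E^1$ is the whole space. Otherwise $E^1\setminus E$ contains an open ball of radius $\frac12$, whose volume is bounded below. The inequality then holds as soon as $f_0$ and $f_1$ are close enough to the same constant.
\end{proof}

\begin{lemma}\label{lem:start}
Let $(\varphi,\psi)$ be a dual solution. After adding opposite constants to $\varphi$ and $\psi$, we have $\varphi\ge\frac15$ at some point of each of $X_+$ and $X_-$, and $\psi\ge\frac15$ at some point of each of $Y_+$ and $Y_-$.
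\end{lemma}

\begin{proof}
Let $\gamma$ be optimal. By \eqref{eq:unrelated}, it moves no mass from $X_\pm$ to $Y_+\cup Y_-$. Now $\mu(X_\pm)\ge\frac15$, while the complement of $Y_+\cup Y_-\cup V$ has $\nu$-measure at most $\frac1{20}$. Hence $\gamma(X_\pm\times V)>0$, and in the same way $\gamma(U\times Y_\pm)>0$. Moreover,
\[
\gamma(U\times V)\ge\mu(U)-\nu(\Sigma_1\setminus V)\ge\tfrac{11}{20}-\tfrac9{20}>0 .
\]
So each of these five sets contains a contact pair.

Pick a contact pair $(\hat x,\hat y)\in U\times V$, and normalize the potentials by
\[
\varphi(\hat x)=\psi(\hat y)=-\tfrac12\ell(\hat x,\hat y)^q .
\]
For a contact pair $(x,y)\in X_\pm\times V$, we apply \eqref{eq:dual} to $(\hat x,y)$ and use \eqref{eq:costs} to get
\[
\varphi(x)=-\ell(x,y)^q-\psi(y)\ge-\ell(x,y)^q+\ell(\hat x,y)^q+\varphi(\hat x)\ge\tfrac H2-\tfrac14-\tfrac1{40}>\tfrac15 .
\]
The estimate for $\psi$ is symmetric.
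\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) is Lemma~\ref{lem:timelike}. By Proposition~\ref{prop:bounded}, optimal couplings and dual solutions exist. Let $(\varphi,\psi)$ be any dual solution, normalized as in Lemma~\ref{lem:start}.

By \eqref{eq:mass}, we can apply Lemma~\ref{lem:propagation}(ii) and its mirror image successively at the scales $r_1,r_2,\dots$. In view of \eqref{eq:sum}, we obtain for every $k\ge1$ and both signs that
\begin{equation}\label{eq:high}
\vol\big(X_\pm(r_k)\cap\{\varphi\ge\tfrac1{10}\}\big)>0,\qquad
\vol\big(Y_\pm(r_k)\cap\{\psi\ge\tfrac1{10}\}\big)>0 .
\end{equation}
If $x\ll y_0$, then $x\ll y$ for all $y\in Y_+(r_k)$ once $k$ is large. Since $c\le0$ on causal pairs, \eqref{eq:dual} and \eqref{eq:high} give the first of the bounds
\begin{equation}\label{eq:low}
\varphi\le-\tfrac1{10}\ \text{ on }\{x\in\Sigma_0:x\ll y_0\},\qquad
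\psi\le-\tfrac1{10}\ \text{ on }\{y\in\Sigma_1:x_0\ll y\},
\end{equation}
and the second follows in the same way. The two sets in \eqref{eq:low} are open. By Lemma~\ref{lem:rays}(iii) and its mirror image, their closures contain $x_0$ and $y_0$, respectively. Together with \eqref{eq:high}, this proves (iii).

Finally, let $\gamma$ be optimal and $k\ge1$. The set $W_k=\{y\in Y(r_k):x_0\ll y\}$ has nonempty interior, so $\nu(W_k)>0$. By \eqref{eq:low} and \eqref{eq:sum},
\[
\psi\le-\tfrac1{10}<\tfrac1{10}-(Lr_k^2)^{q/2}\quad\text{on }W_k .
\]
Hence Lemma~\ref{lem:propagation}(i), with $h=\frac1{10}$, shows that $\gamma$-almost every pair with $y\in W_k$ satisfies $|z|\le Lr_k$ and $|\xi|\le Lr_k^2$. Letting $k\to\infty$, we conclude that every neighborhood of $(x_0,y_0)$ has positive $\gamma$-measure. This is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Take the product of $\MM$ with a flat torus, and the products of $\mu$ and $\nu$ with the uniform probability measure on it. These marginals are strictly timelike. Moving in the torus direction strictly increases the cost. So a coupling is optimal if and only if it fixes the torus coordinate and projects to an optimal coupling of $\mu$ and $\nu$. By Theorem~\ref{thm:main}(ii) and the compactness of the torus, its support then contains a lightlike pair. A continuous dual solution could be averaged over the torus to give a continuous dual solution for $(\mu,\nu)$, contradicting Theorem~\ref{thm:main}(iii).
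\end{proof}

\appendix
\section{A first variation estimate}

The following form of the first variation formula is uniform up to the light cone. Norms are taken with respect to an auxiliary Riemannian metric on $\NN$.

\begin{lemma}\label{lem:variation}
Let $\mathcal K$ be a compact set of pairs of distinct, causally related points of $\NN$. There are $C,\delta_0>0$ with the following property. Let $\sigma:[0,1]\to\NN$ be a maximizing geodesic joining a pair $(\bar x,\bar y)\in\mathcal K$. Let $P\in T_{\bar x}\NN$ and $Q\in T_{\bar y}\NN$ satisfy $|P|+|Q|\le\delta_0$, and put
\[
E=\bar\ell(\bar x,\bar y)^2+2\bar g(\dot\sigma(0),P)-2\bar g(\dot\sigma(1),Q)-C(|P|+|Q|)^2 .
\]
If $E>0$, then $\exp_{\bar x}P\ll\exp_{\bar y}Q$ and $\bar\ell(\exp_{\bar x}P,\exp_{\bar y}Q)^2\ge E$.
\end{lemma}

\begin{proof}
Extend $P$ and $Q$ to parallel fields along $\sigma$. Set
\[
Z(t)=(1-t)P(t)+tQ(t),\qquad\tilde\sigma(t)=\exp_{\sigma(t)}Z(t).
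\]
The function
\[
\bar g(\nabla_tZ,\dot\sigma)=\bar g(Q,\dot\sigma(1))-\bar g(P,\dot\sigma(0))
\]
is constant in $t$, and $-\bar g(\dot\sigma,\dot\sigma)=\bar\ell(\bar x,\bar y)^2$. Since the geodesics $\sigma$ form a compact family, Taylor expansion gives
\[
-\bar g(\dot{\tilde\sigma},\dot{\tilde\sigma})=-\bar g(\dot\sigma,\dot\sigma)-2\bar g(\nabla_tZ,\dot\sigma)+O\big((|P|+|Q|)^2\big)\ge E
\]
for all $t\in[0,1]$, with a uniform constant $C$. By compactness again, $\dd\tau(\dot\sigma)$ is bounded below by a positive constant, so $\dd\tau(\dot{\tilde\sigma})>0$ if $\delta_0$ is small. If $E>0$, then $\tilde\sigma$ is therefore a future-directed timelike curve of length at least $\sqrt E$.
\end{proof}

\end{document}
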